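# Optimism, Output, and Inequality in Search Tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the search tournament of Howes, Urgun, and Whitmeyer (2026), whose agents misjudge the drift of their own projects. For every nondecreasing rank reward, an equilibrium exists exactly when the perceived drift is below the flow cost. It is then unique among all randomized stopping rules. Uniqueness and the output gain from optimism extend to nonseparable payoffs. For additive payoffs, we give sharp lower bounds on the rise in the mean and variance of output. The Gini coefficient, however, can fall. We determine, up to an absolute constant, how large a concave rank reward must be for this to happen.

> If human nature felt no temptation to take a chance, no satisfaction (profit apart) in constructing a factory, a railway, a mine or a farm, there might not be much investment merely as a result of cold calculation.
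>
> — Keynes (1936, Ch. 12)

## 1 Introduction

An optimist keeps working on a project that a realist would abandon. When a whole population does so, the standard for success moves too, and with it everyone's reason to keep working.

Howes, Urgun, and Whitmeyer (2026), henceforth HUW, model this feedback. Each agent pays a flow cost $c$ to explore a driftless Brownian path that she believes has drift $\mu$. She receives her best discovery plus a reward $y$ for its rank. HUW prove that there is a unique *regular drawdown equilibrium* (their Theorem 3.1). They also show that optimism raises output in first-order stochastic dominance and raises its variance (their Theorem 4.3).

These theorems have three restrictions. The reward must be $C^2$, strictly increasing, and concave. Uniqueness holds among equilibria with smooth boundaries and smooth value functions. Finally, $\mu$ must belong to
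$$\mathcal M=\Big\{\mu\in(0,c):\frac{\mu}{c}\Big(1+\frac{y'(0)}{\bar d_\mu}\Big)<1\Big\},\qquad \bar d_\mu=\frac{\sigma^2}{2\mu}\log\frac{c}{c-\mu},$$
where $\sigma$ is the volatility. This set always omits a neighborhood of $c$, and it shrinks to nothing as $y'(0)$ grows.

Our first result removes all three restrictions. **For every nondecreasing reward, there is exactly one equilibrium if $\mu<c$, and none otherwise.** Convex rewards and prizes for a top percentile are covered, and no prize is large enough to keep agents searching forever. The argument does not need payoffs to be additive in wealth and rank, and neither does the conclusion that optimism raises output.

Our second result is quantitative. **Competition for rank amplifies optimism.** Under any nondecreasing reward, optimism raises mean output, its variance, and mean search time by at least as much as it would with no reward. It also lengthens search in first-order stochastic dominance.

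Our third result concerns the Gini coefficient and the 90/10 ratio, which HUW use in their empirical work. A rise in variance does not determine how either moves. **Optimism raises relative inequality when the stakes are low, but can lower it when they are high.** For concave rewards, the dividing line is of order $\sigma^2/(c-\mu)$. The reversal occurs even under all of HUW's assumptions.

Section 2 sets out the model and Section 3 solves it. Sections 4 and 5 treat comparative statics and relative inequality. The appendices contain the proofs.

### 1.1 Related Work

From HUW we take the model, the form of the value function, the logarithmic rank coordinate, and the device of comparing economies at a common rank. Their uniqueness proof reduces equilibrium to a scalar equation, which relies on additivity. Ours compares two equilibria from the point where their distributions separate.

The single-agent problem is classical. Peskir (1998) solves it for diffusions by the maximality principle, and Obłój (2007) allows piecewise smooth prizes. Meilijson (2003) treats general nondecreasing prizes at zero drift, and our equation (1) is the drifted form of his. We verify it with the martingales of Azéma and Yor (1979), in the measurable form found in Carraro, El Karoui, and Obłój (2012). Urgun and Yariv (2025) develop the economics of such search.

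Contests that rank the stopped value of a Brownian motion begin with Seel and Strack (2013). Nutz and Zhang (2023) prove uniqueness in the mean field version, which has no recall, flow cost, or mistaken beliefs. Taylor (1995) and Ozdenoren and Erkurt (2026) study search contests with independent draws.

## 2 Model

Each of a continuum of agents observes an independent process $X$ with $X_0=0$. Under $\mathbb P^\mu$, $X_t=\mu t+\sigma W_t$ for a standard Brownian motion $W$. Agents believe $\mathbb P^\mu$, where $\mu\in\mathbb R$, and the true law is $\mathbb P^0$. Write $M_t=\max_{s\le t}X_s$ for the record and $D_t=M_t-X_t$ for the drawdown. Stopping times refer to the right-continuous, uncompleted filtration generated by $X$ and an independent randomization device.

An agent with record $m$ and rank $q\in[0,1]$ receives $\Phi(m,q)\in\mathbb R$. We use two conditions, neither of which requires continuity.

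- **(P1)** $\Phi$ is nondecreasing in $q$. For each $n$ there is $\kappa_n>0$ such that, for every $q$, $\Phi(m,q)-\kappa_nm$ is nondecreasing in $m\in[0,n]$.
- **(P2)** $\Phi(m,1)\le C+\Lambda m$ for some $C$ and some $\Lambda>0$ with $\mu\Lambda<c$.

The payoff is *additive* if $\Phi(m,q)=m+y(q)$ for a nondecreasing $y:[0,1]\to\mathbb R$. In that case (P1) holds, and (P2) says that $\mu<c$.

Given a distribution function $K$ on $[0,\infty)$, let $\phi_K(m)=\Phi(m,K(m))$. As in HUW, $\tau$ is *admissible* if $\mathbb E^\mu[\tau]$ and $\mathbb E^\mu[\phi_K(M_\tau)^+]$ are finite.

**Definition 2.1.** An *equilibrium* is a pair $(K,\tau)$ such that $\tau$ maximizes $\mathbb E^\mu[\phi_K(M_\tau)-c\tau]$ over admissible stopping times and, under $\mathbb P^0$, $\tau$ is finite and $M_\tau$ has distribution function $K$.

We identify stopping times that agree almost surely under both laws. Best responses will turn out to be unique, so letting agents use different rules adds no equilibria.

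## 3 Equilibrium Characterization

A *boundary* is a Borel function $d:[0,\infty)\to(0,\infty)$ such that $d$ and $1/d$ are locally bounded. Set
$$\tau_d=\inf\{t:D_t\ge d(M_t)\},\qquad A_d(m)=\int_0^m\frac{\mathrm dr}{d(r)}.$$
We first record the distribution that a boundary generates. The formula is due to Lehoczky (1977), and HUW prove it for smooth $d$.

**Lemma 3.1.** *If $A_d(\infty)=\infty$, then under $\mathbb P^0$ the time $\tau_d$ is finite and $M_{\tau_d}$ has distribution function $1-e^{-A_d}$.*

Next come best responses. For $x\in\mathbb R$, define
$$h(x)=\frac{2c}{\sigma^2}\int_0^xe^{-2\mu r/\sigma^2}\,\mathrm dr,\qquad H(x)=\int_0^xh(r)\,\mathrm dr.$$
For $\mu<c$, the number $\bar d_\mu$ solves $h(\bar d_\mu)=1$, with $\bar d_0=\sigma^2/(2c)$. It is positive and strictly increasing in $\mu$.

**Proposition 3.2.** *Assume (P1) and (P2), and let $K$ be any distribution function. There is a boundary $d$ such that $\tau_d$ is the unique optimal stopping time. The value $U(m)$ of starting with record $m$ and no drawdown is locally Lipschitz, and*
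$$U=\phi_K+H(d),\qquad U'=h(d)\quad\text{a.e.}\tag{1}$$

Equation (1) involves no derivative of the prize, so it accommodates jumps. It leads to our first theorem.

**Theorem 3.3.** *Under (P1) and (P2), there is exactly one equilibrium. It has the form $(1-e^{-A_d},\tau_d)$ for a boundary $d$.*

The idea behind uniqueness is that weaker rivals make each record worth more. Suppose one population begins to fall behind another at some record. Its members must have a weakly lower continuation value there, although their prizes are weakly better for as long as they remain behind. We show that they then never catch up. Their prizes are therefore better at all higher records, which is incompatible with their quitting sooner.

For additive payoffs, index ranks by $q=1-e^{-t}$. Let
$$R(t)=y(1^-)-y(1-e^{-t})$$
be the reward still to be won.

**Theorem 3.4.** *Let the payoff be additive, with any nondecreasing $y:[0,1]\to\mathbb R$. If $\mu\ge c$, there is no equilibrium. If $\mu<c$, there is exactly one. It is determined by the unique Borel function $\delta_\mu\ge\bar d_\mu$ satisfying*
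$$H(\delta_\mu(t))-H(\bar d_\mu)+\int_t^\infty\delta_\mu(r)\big[h(\delta_\mu(r))-1\big]\,\mathrm dr=R(t),\qquad t\ge0.\tag{2}$$
*Specifically, with $m_\mu(t)=\int_0^t\delta_\mu$, we have $K(m_\mu(t))=1-e^{-t}$ and $d(m_\mu(t))=\delta_\mu(t)$. Moreover,*
$$\bar d_\mu\le\delta_\mu(t)\le\bar d_\mu+R(t).\tag{3}$$

The proofs are in Appendix A. If $y$ is $C^1$, then so is $\delta_\mu$, and differentiating (2) recovers HUW's equation
$$\delta_\mu'=\delta_\mu-\frac{\delta_\mu+b}{h(\delta_\mu)},\qquad b(t)=e^{-t}y'(1-e^{-t}).\tag{4}$$

**Remark 3.5.** Uniqueness fails if (P1) is weakened to monotonicity. Take $\Phi=\mathbf 1\{q\ge1/2\}$, $\mu=0$, $\sigma^2=2$, and $c=1$. For $0<a<1/\sqrt2$, let everyone stop on leaving $(a-\sqrt2,a)$. More than half reach $a$, so the prize is $\mathbf 1\{m\ge a\}$. The rule is optimal because $\frac12((X_t-a+\sqrt2)^+)^2-t$ is a supermartingale, and a martingale until the exit. Each such $a$ gives an equilibrium.

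## 4 Comparative Statics

Let $\tau_\mu$ and $M_\mu$ be the equilibrium search time and output, both evaluated under the true law. The benefit of optimism needs no further structure on payoffs.

**Theorem 4.1.** *Assume (P1), let $\mu_1<\mu_2$, and assume (P2) at $\mu_2$. Then $M_{\mu_2}\succeq_{\mathrm{FOSD}}M_{\mu_1}$.*

With additive payoffs we can measure the effect. An agent who ignores rank tolerates the constant drawdown $\bar d_\mu$. Call $\delta_\mu-\bar d_\mu$ the *rank premium*. HUW show that $\delta_\mu$ rises with $\mu$ on $\mathcal M$. In fact the premium itself weakly rises, over the whole range.

**Theorem 4.2.** *Let the payoff be additive and $\mu_1<\mu_2<c$. Then*
$$\delta_{\mu_2}(t)-\delta_{\mu_1}(t)\ge\bar d_{\mu_2}-\bar d_{\mu_1}>0\qquad\text{for all }t\ge0.\tag{5}$$
*Consequently, every gap between two quantiles of output widens, $\tau_{\mu_2}\succeq_{\mathrm{FOSD}}\tau_{\mu_1}$, and*
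$$\begin{aligned}
\mathbb E^0[M_{\mu_2}]-\mathbb E^0[M_{\mu_1}]&\ge\bar d_{\mu_2}-\bar d_{\mu_1},\\
\operatorname{Var}^0(M_{\mu_2})-\operatorname{Var}^0(M_{\mu_1})&\ge\bar d_{\mu_2}^{\,2}-\bar d_{\mu_1}^{\,2},\\
\mathbb E^0[\tau_{\mu_2}]-\mathbb E^0[\tau_{\mu_1}]&\ge(\bar d_{\mu_2}^{\,2}-\bar d_{\mu_1}^{\,2})/\sigma^2.
\end{aligned}$$
*All four bounds are attained when $y$ is constant.*

The proofs are in Appendix B.

## 5 Relative Inequality

With constant $y$, output is exponential. Optimism then raises its variance and leaves its Gini coefficient at $1/2$. Any effect on relative inequality must therefore come from the rank premium. What matters is whether optimism raises $\delta_\mu$ proportionally more at high ranks or at low ones.

**Theorem 5.1.** *Consider additive payoffs with concave nondecreasing $y$.*

*(a) Suppose $0\le\mu_1<\mu_2<c$ and*
$$y(1)-y(0)\le\frac{\sigma^2}{100\,(c-\mu_1)}.$$
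*Then $\delta_{\mu_2}/\delta_{\mu_1}$ is nondecreasing on $(0,\infty)$. At $\mu_2$, every ratio of a higher to a lower quantile is weakly larger, and the Lorenz curve is weakly lower. The Gini coefficient is strictly larger unless $y$ is constant on $(0,1]$.*

*(b) There is an absolute constant $C_*$ with the following property. For every $\mu\in[0,c)$, some concave nondecreasing $y$ with*
$$y(1)-y(0)\le\frac{C_*\,\sigma^2}{c-\mu}$$
*makes the Gini coefficient and the 90/10 ratio strictly decreasing in optimism near $\mu$. For all sufficiently small $\mu$, a single increasing linear reward does so.*

The proof is in Appendix C. The first conclusion of (a) is an increase in the convex transform order of van Zwet (1964). For any fixed concave reward, it applies once $\mu_1$ is close enough to $c$.

Part (b) shows that the scale in (a) is right, although we have not determined the best constant. A linear reward satisfies HUW's assumptions, and $\mathcal M$ contains every small positive $\mu$. So within their setting, optimism can raise the variance of output while lowering both measures of inequality in their data.

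## Appendix A. Section 3 Proofs

In all appendices, outcomes and payoffs are measured in units of $\sigma^2/(2c)$, and time in units of $\sigma^2/(2c^2)$. Then $\sigma^2=2$, $c=1$, and $\mu$ stands for the original $\mu/c$. Thus
$$h(x)=\int_0^xe^{-\mu r}\,\mathrm dr,\qquad h'+\mu h=1,$$
and (P2) gives $\Lambda<h(\infty)$.

Let $G(u)=h(H^{-1}(u^+))$, where $H^{-1}$ is the inverse of $H$ on $[0,\infty)$. The function $G$ is continuous. On $(0,\infty)$ it is smooth, strictly increasing, and concave, with $G'=1/G-\mu$.

### A.1 Proof of Lemma 3.1

**Claim A.1** (Azéma–Yor). *For locally bounded Borel $p$, under $\mathbb P^\mu$ and from any initial state,*
$$\mathrm d\Big[\int_0^{M_t}p(r)\,\mathrm dr+p(M_t)h(-D_t)\Big]=\sqrt2\,p(M_t)h'(-D_t)\,\mathrm dW_t.$$

*Proof.* For $p\in C^1$ this is Itô's formula, since $h''+\mu h'=0$, $h(0)=0$, $h'(0)=1$, and $M$ grows only when $D=0$. The integrated identity survives bounded pointwise limits of $p$, by dominated convergence for stochastic integrals. The monotone class theorem and localization finish the proof. ∎

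Since $M$ is locally constant while $D>0$, the process $D/d(M)$ is continuous. So $\tau_d$ is a stopping time, and $D=d(M)$ when it occurs.

Take $\mu=0$ and $p=e^{A_d}/d$ in Claim A.1. Then $e^{A_d(M)}(1-D/d(M))$ is a local martingale. Let $T_m$ be the hitting time of $m$, which is finite. The local martingale is bounded up to $T_m\wedge\tau_d$. At that time it equals $e^{A_d(m)}$ if $T_m<\tau_d$, and zero otherwise. Hence $\mathbb P^0(T_m<\tau_d)=e^{-A_d(m)}$. Letting $m\to\infty$ shows that $\tau_d$ is finite. Finally, $\{T_m<\tau_d\}=\{M_{\tau_d}\ge m\}$. ∎

### A.2 Proof of Proposition 3.2

Write $\phi=\phi_K$. Then $\phi(m)-\kappa_nm$ is nondecreasing on $[0,n]$, and $\Phi(0,0)\le\phi(m)\le C+\Lambda m$.

**Claim A.2.** *There is a locally Lipschitz solution of $U'=G(U-\phi)$ with*
$$\phi(m)\le U(m)\le\bar U(m):=C+G^{-1}(\Lambda)+\Lambda m.\tag{6}$$
*If $\phi(r)-\kappa r$ is nondecreasing on $[m,m+\ell]$ and $0<\kappa'<\min\{\kappa,\Lambda\}$, this solution satisfies*
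$$U(m)-\phi(m)\ge\min\{G^{-1}(\kappa'),(\kappa-\kappa')\ell\}.\tag{7}$$

*Proof.* Since $G$ has at most linear growth, Carathéodory's theorem gives a solution $U_n$ on $[0,n]$ with $U_n(n)=\bar U(n)$.

Wherever $U_n>\bar U$, we have $U_n'\ge\Lambda$, so such a gap would persist until $n$. If $U_n(m)<\phi(m)$, then $U_n$ would stay constant on $[m,n]$ and end below $\phi(n)$. Both contradict the terminal condition, so $U_n$ satisfies (6).

For $n\ge m+\ell$, let $\zeta(r)=U_n(r)-\phi(m)-\kappa(r-m)$ on $[m,m+\ell]$. Then $\zeta\ge U_n-\phi\ge0$ and $\zeta'\le G(\zeta)-\kappa$. If $\zeta(m)<G^{-1}(\kappa')$, it follows that $\zeta'\le\kappa'-\kappa$ throughout, so $\zeta(m)\ge(\kappa-\kappa')\ell$. Thus $U_n$ satisfies (7).

By (6), the $U_n$ are uniformly bounded and uniformly Lipschitz on each compact interval. Any locally uniform subsequential limit has the required properties. ∎

Set $d=H^{-1}(U-\phi)$. By (6), (7), and the convexity of $H$,
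$$\underline d(m)\le d(m)\le C_1(1+m)\tag{8}$$
for a boundary $\underline d$ and a constant $C_1$ that do not depend on $K$. Define
$$V(m,z)=\phi(m)+H\big((d(m)-z)^+\big),\qquad Y_t=d(M_t)-D_t.$$

**Claim A.3.** *From any initial state,*
$$\mathrm dV(M_t,D_t)=\mathbf 1\{Y_t>0\}\,\mathrm dt+\sqrt2\,h(Y_t^+)\,\mathrm dW_t.$$

*Proof.* Direct calculation gives
$$H(x-z)=H(x)+h(x)h(-z)+H(-z),\qquad h(x-z)=h(x)h'(-z)+h(-z).$$
Therefore
$$\phi(M)+H(Y)=\big[U(M)+h(d(M))h(-D)\big]+H(-D).$$
Apply Claim A.1 with $p=h\circ d$ to the bracket, and Itô's formula to the last term. This yields
$$\mathrm d[\phi(M)+H(Y)]=\mathrm dt+\sqrt2\,h(Y)\,\mathrm dW.$$
The claim follows on subtracting the identity
$$\mathrm dH(Y\wedge0)=\mathbf 1\{Y\le0\}\,\mathrm dt+\sqrt2\,h(Y\wedge0)\,\mathrm dW.$$

To prove this identity, stop when $M$ reaches $n$, and choose $0<\eta<\inf_{[0,n]}d$. Consider the successive intervals that begin when $D\ge\eta$ and end when $D$ next vanishes. Finitely many meet any bounded time interval, and outside them every term is zero. Within each, $M$ is constant, so $Y$ is $X$ plus a constant known at the start. Itô's formula then applies to $x\mapsto H(x\wedge0)$, whose derivative is locally Lipschitz. ∎

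**Claim A.4.** *$V$ is the value function, and $\tau_d$ is the unique optimal stopping time.*

*Proof.* If $\mathbb E^\mu\tau<\infty$, Doob's inequality gives
$$\mathbb E^\mu M_\tau\le M_0+\mu^+\mathbb E^\mu\tau+2\sqrt{2\,\mathbb E^\mu\tau}.$$
So $\tau$ is admissible. Since $\phi(0)\le V(m,z)\le\bar U(m)$, localization and dominated convergence in Claim A.3 give
$$\mathbb E^\mu[\phi(M_\tau)-\tau]=V(M_0,D_0)-\mathbb E^\mu H(Y_\tau^+)-\mathbb E^\mu\!\int_0^\tau\mathbf 1\{Y_t\le0\}\,\mathrm dt.\tag{9}$$

For $\tau=\tau_d\wedge n$, this implies $\mathbb E^\mu\tau\le\mathbb E^\mu\bar U(M_\tau)-\phi(0)$. Because $\Lambda\mu^+<1$, these means are bounded in $n$. Hence $\tau_d$ is admissible, and by (9) it is optimal with value $V$.

Any optimal $\tau$ makes both loss terms in (9) vanish. The first forces $\tau\ge\tau_d$. Just after $\tau_d$ the record is constant, and $X$ almost surely spends positive time below $X_{\tau_d}$ in every interval $(\tau_d,\tau_d+\eta)$. So the second forces $\tau\le\tau_d$. Thus $\tau=\tau_d$ under $\mathbb P^\mu$.

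The two laws are equivalent on bounded horizons. So $\tau\wedge n=\tau_d\wedge n$ under $\mathbb P^0$ for every $n$, and $\tau=\tau_d$ under $\mathbb P^0$ too. ∎

This proves the proposition. The verification applies to any solution of $U'=G(U-\phi)$ satisfying (6) and (8), so there is only one such solution.

### A.3 Proof of Theorem 3.3

Let $d_K$ be the best-response boundary to $K$. By (8) and Lemma 3.1, equilibria correspond exactly to solutions of $K=1-\exp(-A_{d_K})$.

**Claim A.5.** *An equilibrium exists.*

*Proof.* Let $\mathcal A$ consist of the locally Lipschitz functions $A$ with $A(0)=0$ and
$$\frac1{C_1(1+m)}\le A'(m)\le\frac1{\underline d(m)}\quad\text{a.e.}$$
This set is nonempty, convex, and compact for locally uniform convergence. With $K=1-e^{-A}$, the map $A\mapsto A_{d_K}$ sends $\mathcal A$ into itself. By the Schauder–Tychonoff theorem, it suffices to prove that this map is continuous.

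Let $A_k\to A$. Since $K$ is strictly increasing, for $0<\eta<m$ we eventually have
$$\phi_K(m-\eta)\le\phi_{K_k}(m)\le\phi_K(m+\eta).$$
So $\phi_{K_k}\to\phi_K$ almost everywhere. The values $U_k$ are uniformly bounded and uniformly Lipschitz on compact intervals.

Any subsequential limit solves $U'=G(U-\phi_K)$ and satisfies $U\le\bar U$. It also satisfies $U\ge\phi_K+H(\underline d)$ almost everywhere. We may take $\underline d$ to be right-continuous, so approaching any point from the right gives this bound everywhere. The limit is therefore the value for $K$. Thus $d_{K_k}\to d_K$ almost everywhere, and dominated convergence gives continuity. ∎

The next claim gives uniqueness when $\mu_1=\mu_2$.

**Claim A.6.** *Let $\mu_1\le\mu_2$, with (P2) holding at $\mu_2$. Any equilibrium distributions at these drifts satisfy $K_2\le K_1$.*

*Proof.* Index all objects by their economy, so that $K_i=1-e^{-A_i}$ and $A_i'=1/d_i$. Define
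$$S=U_2-\phi_1-H_2(d_1)=\phi_2-\phi_1+H_2(d_2)-H_2(d_1).$$

*Step 1.* We show that for $m<m'$,
$$S(m')-S(m)\le\int_m^{m'}\big[h_2(d_2)-h_2(d_1)\big].\tag{10}$$
Let $\Gamma=H_2\circ H_1^{-1}$. Its derivative $(h_2/h_1)\circ H_1^{-1}$ lies in $(0,1]$. Hence $a\mapsto a+\Gamma(u-a)$ is nondecreasing for $a<u$.

Put $\hat U=\phi_1+\Gamma(U_1-\phi_1)$, so that $S=U_2-\hat U$. For any partition $(r_k)$ of $[m,m']$, monotonicity of $\phi_1$ gives
$$\hat U(m')-\hat U(m)\ge\sum_k\int_{r_k}^{r_{k+1}}\Gamma'\big(U_1(r)-\phi_1(r_k)\big)\,U_1'(r)\,\mathrm dr.$$
As the mesh vanishes, the right side tends to $\int_m^{m'}h_2(d_1)$ by bounded convergence. This proves (10).

*Step 2.* Suppose $\{A_2>A_1\}$ has a connected component $I=(m_0,m_1)$. On $I$ we have $\phi_2\ge\phi_1$, so
$$S\ge H_2(d_2)-H_2(d_1).\tag{11}$$
Both $K_i$ are continuous and strictly increasing, and they share a value $q_0$ at $m_0$. Hence
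$$\phi_1(m_0^+)=\phi_2(m_0^+)=\inf\{\Phi(m,q):m>m_0,\ q>q_0\}.$$
The limits $d_i(m_0^+)$ exist by (1). Since $A_2>A_1$ just after $m_0$, they satisfy $d_2(m_0^+)\le d_1(m_0^+)$. Thus $S(m_0^+)\le0$.

The function $G_2$ is increasing and locally Lipschitz on $(0,\infty)$. By (11), on bounded parts of $I$ the integrand in (10) is at most a constant times $S^+$. Gronwall's inequality gives $S\le0$ on $I$, and then (11) gives $d_2\le d_1$ there. So $A_2-A_1$ is nondecreasing on $I$, which forces $m_1=\infty$.

*Step 3.* Since $A_2>A_1$ on $I$, we have $d_2<d_1$ on a subset of positive measure. By (10), $S$ is nonincreasing on $I$ and eventually at most $-\gamma$, for some $\gamma>0$.

Fix $\Lambda'\in(\Lambda,h_2(\infty))$. The set $\{h_2(d_2)\le\Lambda'\}$ has infinite measure, since otherwise $U_2$ would violate (6). At all sufficiently large points of this set, (11) gives
$$h_2(d_1)-h_2(d_2)\ge\min_{0\le u\le G_2^{-1}(\Lambda')}\big[G_2(u+\gamma)-G_2(u)\big]>0.$$
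So $S\to-\infty$ by (10), and $d_1\to\infty$ by (11). But then $U_1'=h_1(d_1)\to h_1(\infty)>\Lambda$, contradicting (6). ∎

### A.4 Proof of Theorem 3.4

Suppose first that $\mu\ge1$. The time $\tau$ at which $D$ first reaches $n$ has finite mean, because in each unit of time $X$ falls by $n$ with a fixed positive probability. Since
$$M_t-t=D_t+(\mu-1)t+\sqrt2\,W_t,$$
this rule earns at least $n+y(0)$ against any $K$. The value is therefore infinite, while every admissible rule earns a finite amount. No best response exists.

Now let $\mu<1$, so that Theorem 3.3 applies. For $\xi\ge0$, define
$$x(\xi)=H^{-1}\big(H(\bar d)+\xi\big),\qquad f(\xi)=x(\xi)\big[h(x(\xi))-1\big].$$
The function $f$ is increasing, with $f(0)=0$. In terms of $\xi(t)=H(\delta(t))-H(\bar d)$, equation (2) reads
$$\xi(t)+\int_t^\infty f(\xi(r))\,\mathrm dr=R(t).\tag{12}$$

**Claim A.7.** *The equilibrium satisfies (2) and (3).*

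*Proof.* Let $m(\cdot)=A_d^{-1}$ and $\delta=d\circ m$. Then $m$ is locally bi-Lipschitz and $m'=\delta$ almost everywhere.

Since $K<1$, Claim A.2 applies with $C=y(1^-)$ and $\Lambda=\kappa=1$. Note that $G^{-1}(1)=H(\bar d)$. Using (6), and letting $\ell\to\infty$ and then $\kappa'\uparrow1$ in (7), we get $0\le\xi\le R$. This implies (3), because $H'\ge1$ on $[\bar d,\infty)$.

Finally,
$$\xi(t)-R(t)=U(m(t))-m(t)-y(1^-)-H(\bar d).$$
This function is locally Lipschitz, has derivative $f(\xi)$, and tends to zero. That is (12). ∎

**Claim A.8.** *If $\delta,\tilde\delta\ge\bar d$ solve (2) for $R$ and $\tilde R$, then $\sup|\delta-\tilde\delta|\le2\sup|R-\tilde R|$.*

*Proof.* The function $z=(\xi-R)-(\tilde\xi-\tilde R)$ tends to zero and has derivative $f(\xi)-f(\tilde\xi)$. If $z$ ever exceeded $\sup|R-\tilde R|$, it would increase from then on. By symmetry, $|z|\le\sup|R-\tilde R|$. Now use $|\delta-\tilde\delta|\le|\xi-\tilde\xi|$. ∎

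Taking $\tilde R=R$ gives uniqueness in (2) and completes the proof. ∎

## Appendix B. Section 4 Proofs

Theorem 4.1 is Claim A.6. We prove Theorem 4.2 in three claims, using the notation of A.4.

**Claim B.1.** *Inequality (5) holds.*

*Proof.* Let $p_i(\xi)=h_i(x_i(\xi))$. Let $\epsilon(s)=s/(e^s-1)$, with $\epsilon(0)=1$; this function is positive and decreasing on $\mathbb R$. Differentiation gives
$$p_i'=\frac1{p_i}-\mu_i,\qquad x_i'=\frac1{p_i},\qquad f_i'=1-\frac1{p_i}+\epsilon(\mu_ix_i).$$
Since $p_i(0)=1$, the first equation gives $p_2\le p_1$. The second then gives $x_2-\bar d_2\ge x_1-\bar d_1$.

We also have $\mu_2x_2\ge\mu_1x_1$. This is immediate if $\mu_2\ge0$. If $\mu_2<0$, it follows from $e^{-\mu_ix_i}=1+|\mu_i|p_i$. Hence $f_2'\le f_1'$, and so $f_2\le f_1$.

By (12), $\xi_1-\xi_2$ tends to zero and has derivative $f_1(\xi_1)-f_2(\xi_2)$. If it were ever positive, it would increase from then on. So $\xi_1\le\xi_2$, and
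$$\delta_2-\bar d_2=x_2(\xi_2)-\bar d_2\ge x_1(\xi_1)-\bar d_1=\delta_1-\bar d_1.\qquad∎$$

**Claim B.2.** *The conclusions about output hold.*

*Proof.* For $t>t'$, (5) and (3) give
$$m_2(t)-m_2(t')\ge m_1(t)-m_1(t')+(\bar d_2-\bar d_1)(t-t'),\qquad m_1(t)-m_1(t')\ge\bar d_1(t-t').$$
The first inequality compares quantile gaps. Let $Z,Z'$ be independent unit exponentials, so that $M_{\mu_i}$ has the law of $m_i(Z)$. Taking $t=Z$ and $t'=0$ gives the bound on means. The two inequalities also give
$$\big(m_2(Z)-m_2(Z')\big)^2-\big(m_1(Z)-m_1(Z')\big)^2\ge(\bar d_2^{\,2}-\bar d_1^{\,2})(Z-Z')^2.$$
Taking expectations and dividing by two gives the bound on variances. ∎

**Claim B.3.** *The conclusions about search times hold.*

*Proof.* Let $\tilde X$ have law $\mathbb P^0$, with record $\tilde M$ and drawdown $\tilde D$. Let $\tilde\tau$ be the first time that $\tilde D=1$. Since $\tilde D_t^2-2t$ is a martingale, $\mathbb E\tilde\tau=1/2$. By Claim A.1,
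$$N:=m_i(\tilde M)-\delta_i(\tilde M)\tilde D=\int_0^\cdot\delta_i(\tilde M)\,\mathrm d\tilde X.$$
The record of $N$ is $m_i(\tilde M)$, and its drawdown is $\delta_i(\tilde M)\tilde D$. So $N$ first meets the boundary $d_i$ at $\tilde\tau$.

By the Dambis–Dubins–Schwarz theorem, $N$ is a process of law $\mathbb P^0$ run on the clock $\int_0^\cdot\delta_i(\tilde M)^2$. Therefore
$$\tau_{\mu_i}\overset{d}{=}\int_0^{\tilde\tau}\delta_i(\tilde M_r)^2\,\mathrm dr.$$
Use the same $\tilde X$ for both economies. Both conclusions follow from $\delta_2^2-\delta_1^2\ge\bar d_2^{\,2}-\bar d_1^{\,2}$. ∎

If $y$ is constant, then $\delta_i\equiv\bar d_i$ and every bound is an equality. ∎

## Appendix C. Section 5 Proofs

### C.1 Two Auxiliary Results

With $\epsilon$ as in Appendix B, let $\psi(s)=(1-\epsilon(s))/s$ and $\psi(0)=1/2$. At $s=\mu x$,
$$\frac{xh'(x)}{h(x)}=\epsilon(s),\qquad-\frac{\partial_\mu h(x)}{h(x)}=x\psi(s),\qquad\epsilon'=-\epsilon(1-\psi).$$

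**Claim C.1.** *On $[0,\infty)$, $\psi$ is positive and decreasing, and $\epsilon(1-\psi)^2\le\psi/2$.*

*Proof.* Positivity is clear. Since $e^s-1\ge se^{s/2}$, we have $\psi'=-s^{-2}+e^s(e^s-1)^{-2}\le0$. The same inequality and Cauchy–Schwarz give
$$\Big(\int_0^sre^r\,\mathrm dr\Big)^2\le\Big(\int_0^s(e^r-1)e^{r/2}\,\mathrm dr\Big)^2\le\int_0^s(e^r-1)e^r\,\mathrm dr\int_0^s(e^r-1)\,\mathrm dr.$$
That is, $(se^s-e^s+1)^2\le\frac12(e^s-1)^2(e^s-1-s)$. This is the last assertion with denominators cleared. ∎

For $\mu\in[0,1)$, put $L=1/(1-\mu)$, $\bar w=\partial_\mu\bar d$, $\bar\epsilon=\epsilon(\log L)$, and $\bar\psi=\psi(\log L)$. From $\mu\bar d=\log L$ and $h(\bar d)=1$, we obtain
$$\bar d=L\bar\epsilon,\qquad\bar d+\mu\bar w=L,\qquad\bar w=L\bar d\,\bar\psi.\tag{13}$$

Dots denote derivatives in $t$. For continuous, piecewise linear $y$, equation (4) holds between the finitely many kinks. Write it as $\dot\delta=F(t,\delta,\mu)$, where $F(t,x,\mu)=x-(x+b(t))/h(x)$ and $b$ is right-continuous.

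From now on, $h$ is evaluated at $\delta(t)$, and $\epsilon$ and $\psi$ at $s=\mu\delta(t)$, unless an argument is shown. Along the solution,
$$F_x=1-\frac1h+\Big(1+\frac b\delta\Big)\frac\epsilon h,\qquad-F_\mu=\frac{(\delta+b)\,\delta\psi}h.$$

**Claim C.2.** *For such $y$, the map $\mu\mapsto\delta_\mu$ is continuously differentiable on $(-\infty,1)$ in the supremum norm. Its derivative is*
$$w(t)=\int_t^\infty\exp\Big(-\int_t^rF_x\Big)(-F_\mu)(r)\,\mathrm dr.\tag{14}$$

*Proof.* Take $\mu<\mu'$ in a compact subinterval. The difference quotient $z$ is bounded in $t$ and solves $\dot z=\alpha z-\gamma$. Here $\alpha$ averages $F_x(t,\cdot,\mu)$ over $[\delta_\mu,\delta_{\mu'}]$, and $\gamma$ averages $-F_\mu(t,\delta_{\mu'},\cdot)$ over $[\mu,\mu']$.

By (3), $\alpha$ has a uniform positive lower bound and $\gamma$ is uniformly bounded. So $z(t)=\int_t^\infty\exp(-\int_t^r\alpha)\gamma(r)\,\mathrm dr$ is uniformly bounded, and $\delta_\mu$ is locally Lipschitz in $\mu$. The coefficients therefore converge uniformly as the two drifts merge. This gives (14) and its continuity in $\mu$. ∎

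We also use the formula
$$1-\mathrm{Gini}=\frac{\int_0^\infty(1-K)^2\,\mathrm dm}{\int_0^\infty(1-K)\,\mathrm dm}=\frac{\int_0^\infty\delta(t)e^{-2t}\,\mathrm dt}{\int_0^\infty\delta(t)e^{-t}\,\mathrm dt}.\tag{15}$$

### C.2 Proof of Theorem 5.1(a)

In our units, the hypothesis gives $y(1)-y(0)\le L/50$ for every $\mu\in[\mu_1,\mu_2]$. We may assume $y$ is continuous, since replacing $y(0)$ by $y(0^+)$ changes only $\delta(0)$.

We first show that $\delta_{\mu_2}/\delta_{\mu_1}$ is nondecreasing. By uniform approximation and Claim A.8, it suffices to treat nonconstant, concave, piecewise linear $y$ that are constant near $1$. Then, for some finite $T$, we have $b>0$ on $[0,T)$, while $b=0$ and $\delta=\bar d$ on $[T,\infty)$. Between kinks $\dot b=-b$, and at kinks $b$ jumps down.

Fix $\mu\in[\mu_1,\mu_2]$. It is enough to show that $v=w/\delta=\partial_\mu\log\delta$ is nondecreasing in $t$. Define
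$$\beta=\frac b{\delta+b},\qquad g=-\frac{\dot\delta}\delta,\qquad\nu=\delta\psi-\epsilon v,\qquad Q=\beta v-\nu.$$
Equations (4) and (14) give
$$(1-\beta)g=\beta-\frac{h-1}h,\qquad\dot v=\frac{Q}{(1-\beta)h}.\tag{16}$$
We will show that $Q>0$ on $[0,T)$.

**Claim C.3.** *We have $\nu\le\delta-\bar d$, $\ \epsilon\nu/\delta\le(h-1)/h$, and $\mu\nu\le1$.*

*Proof.* By (5), $w\ge\bar w>0$. Let $\rho(x)=\int_0^xre^{-\mu r}\,\mathrm dr-e^{-\mu x}\bar w$. Then $h\nu\le\rho(\delta)$, $\rho(\bar d)=0$, and $\rho'(x)=(x+\mu\bar w)h'(x)$. Writing $\pi=\delta-\bar d$ and using (13), we get
$$\nu\le(L+\pi)\frac{h-1}h.$$
Concavity gives $h\le1+\pi/L$, which proves the first bound. The second follows from
$$\frac\delta\epsilon=\int_0^\delta e^{\mu r}\,\mathrm dr\ge L+\pi.$$
The third follows from $\mu\nu\le\mu\delta\psi=1-\epsilon$. ∎

**Claim C.4.** *At any zero of $Q$ in $[0,T)$, we have $\beta<1/9$.*

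*Proof.* At such a point, $\beta=\nu/v\le\nu\delta/\bar w$. By (3), $\delta-\bar d\le L/50$. Note that $0.079<\epsilon(\log50)<0.08$ and $\psi(\log50)>0.235$.

If $L\le50$, use $\nu\le L/50$ and (13) to get
$$\beta\le\frac1{50\bar\psi}\Big(1+\frac1{50\bar\epsilon}\Big)<\frac1{11.75}\Big(1+\frac1{3.95}\Big)<\frac19.$$
If $L>50$, use $\nu\le1/\mu$ and (13) to get
$$\beta\le\frac{\bar d+L/50}{L-\bar d}=\frac{\bar\epsilon+0.02}{1-\bar\epsilon}<\frac{0.10}{0.92}<\frac19.\qquad∎$$

**Claim C.5.** *At any zero of $Q$ in $[0,T)$, the right derivative of $Q$ is negative.*

*Proof.* At such a point, $\dot v=0$ and $\delta\psi=(\epsilon+\beta)v$. In general,
$$\dot\beta=-\beta(1-\beta)(1-g),\qquad\dot\epsilon=gs\,\epsilon(1-\psi),\qquad\frac{\mathrm d}{\mathrm dt}(\delta\psi)=-g\delta\,\epsilon(1-\psi).$$
Set $\chi=\epsilon(1-\psi)/\psi$. Since $sv+\delta=(1+\beta)v/\psi$ at the zero,
$$\dot Q/v=(1+\beta)\chi g-\beta(1-\beta)(1-g).\tag{17}$$

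Also $\nu/\delta=\beta\psi/(\epsilon+\beta)$ there. So (16) and Claim C.3 give
$$(1-\beta)g\le\beta\Big(1-\frac{\epsilon\psi}{\epsilon+\beta}\Big)=\beta\Big(1-\psi+\frac{\beta\psi}{\epsilon+\beta}\Big).$$
In particular, $(1-\beta)(1-g)\ge1-2\beta$. Multiplying the display by $\chi$, and using $\chi(1-\psi)\le1/2$ and $\chi\psi\le\epsilon$, gives $(1-\beta)\chi g\le\beta(\frac12+\beta)$. Substituting both bounds into (17),
$$\frac{(1-\beta)\dot Q}{\beta v}\le(1+\beta)\Big(\frac12+\beta\Big)-(1-\beta)(1-2\beta)=\frac{9\beta-1}2-\beta^2<0.\qquad∎$$

Since $\nu(T)=0$, we have $Q(T^-)>0$. The function $Q$ is right-continuous and jumps only downward. If $Q\le0$ somewhere on $[0,T)$, there is therefore a last such point. At that point $Q=0$ and its right derivative is nonnegative, contradicting Claim C.5. Hence $v$ is nondecreasing, and integrating over $\mu$ shows that $\delta_{\mu_2}/\delta_{\mu_1}$ is too.

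Return now to general concave $y$. The ratio $m_{\mu_2}(t)/m_{\mu_1}(t)$ is the $\delta_{\mu_1}$-weighted average of $\delta_{\mu_2}/\delta_{\mu_1}$ over $[0,t]$, so it is nondecreasing. This orders the quantile ratios. It also implies that the mean-normalized quantile functions cross at most once, which orders the Lorenz curves.

By (15), $1-\mathrm{Gini}$ is the mean of $e^{-t}$ under weights proportional to $\delta e^{-t}$. Multiplying the weights by a nondecreasing, nonconstant continuous function strictly lowers this mean. The next claim therefore completes part (a).

**Claim C.6.** *If $y$ is not constant, neither is $\delta_{\mu_2}/\delta_{\mu_1}$.*

*Proof.* Suppose the ratio is constant. For intermediate $\mu$, it is the product of the nondecreasing functions $\delta_{\mu_2}/\delta_\mu$ and $\delta_\mu/\delta_{\mu_1}$, so both are constant. Thus $\delta_\mu=\bar d_\mu(1+z)$, where $z$ does not depend on $\mu$ and $0\le z\le R$.

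Concavity makes $e^tR(t)$ nonincreasing, so $\int_t^\infty R\le R(t)$. Expanding (2) then gives
$$R(t)=\bar d_\mu z(t)+(1-\mu)\bar d_\mu^{\,2}\int_t^\infty z+O\big(R(t)^2\big).$$
Divide by $R(t_k)$ along a sequence with $0<R(t_k)\to0$, and pass to a subsequence. We obtain $\alpha,\gamma\in[0,1]$ such that
$$1=\alpha\bar d_\mu+\gamma(1-\mu)\bar d_\mu^{\,2}\qquad\text{for all }\mu\in[\mu_1,\mu_2].$$
By analyticity, this holds for all $\mu<1$. But as $\mu\uparrow1$, the right side tends to zero or infinity. ∎

### C.3 Proof of Theorem 5.1(b)

For a weight function $k$, let $\langle k\rangle=\int wk\big/\int\delta k$. By Claim C.2 and (15),
$$\partial_\mu\log(1-\mathrm{Gini})=\langle e^{-2t}\rangle-\langle e^{-t}\rangle.$$
For the 90/10 ratio,
$$\partial_\mu\log\frac{m_\mu(\log10)}{m_\mu(\log\frac{10}9)}=\langle\mathbf 1_{[0,\log10]}\rangle-\langle\mathbf 1_{[0,\log(10/9)]}\rangle.$$
Call $(y,\mu)$ a *reversal* if the first derivative is positive and the second negative. This is an open condition in $\mu$. The signs do not change when $\delta$ and $w$ are multiplied by separate positive constants.

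Suppose that, along a sequence, such multiples converge boundedly and pointwise to $\delta^\circ$ and $v^\circ\delta^\circ$. Suppose also that $\delta^\circ$ is positive exactly on $[0,T)$, where $\log2\le T\le\infty$, and that $v^\circ$ is strictly decreasing there. The limits then have both strict signs, because shifting weight toward larger $t$ lowers the average of $v^\circ$. So all late terms of the sequence are reversals.

**Claim C.7.** *For large $\lambda$, the reward $y(q)=\lambda q$ gives a reversal at $\mu=0$.*

*Proof.* Here $b=\lambda e^{-t}$ and $\dot\delta=\delta-1-b/\delta$. The function $\delta_*=\sqrt{2b/3}$ solves $\dot\delta_*=\delta_*-b/\delta_*$. The bounded difference $z=\delta-\delta_*$ solves
$$\dot z=\Big(1+\frac b{\delta\delta_*}\Big)z-1,$$
so $0\le z\le1$. Hence $\delta/\sqrt\lambda\to\sqrt{2/3}\,e^{-t/2}$ uniformly as $\lambda\to\infty$.

Next, $F_x=1+b/\delta^2$ is at least $1$ and tends to $5/2$ locally uniformly. Also $-F_\mu/\lambda=(\delta+b)/(2\lambda)$ tends boundedly to $e^{-t}/2$. By (14), $w/\lambda\to e^{-t}/7$ boundedly. So $v^\circ$ is a positive multiple of $e^{-t/2}$. ∎

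Fix such a slope $\lambda_0$. By openness, it gives a reversal on some interval $[0,\mu_0]$ with $0<\mu_0<1$.

**Claim C.8.** *There is $C_0$ such that $y(q)=\lambda\min\{q,1/2\}$ gives a reversal whenever $\mu_0\le\mu<1$ and $\lambda(1-\mu)\ge C_0$.*

*Proof.* Otherwise there is a sequence without reversals along which $\lambda/L\to\infty$ and $\mu\to\theta\in[\mu_0,1]$. Let $T=\log2$. On $[T,\infty)$, we have $\delta=\bar d$ and $w=\bar w$, and both are $o(\lambda)$ by (13).

On $[0,T)$, we have $b=\lambda e^{-t}$. Substituting $1/h=\mu+\epsilon/\delta$ into (4) gives
$$\delta(t)=e^{-(1-\mu)(T-t)}\bar d+\int_t^Te^{-(1-\mu)(r-t)}\Big[\mu b+\Big(1+\frac b\delta\Big)\epsilon\Big]\mathrm dr.$$
The term $\mu b$ keeps $\delta/\lambda$ bounded away from zero on compact subsets of $[0,T)$. On those sets, $\epsilon\to0$ and $b/\delta$ is bounded. Since $(1+b/\delta)\epsilon\le1+\lambda$ everywhere, it follows that
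$$\frac\delta\lambda\to\theta J\quad\text{uniformly},\qquad J(t):=\int_t^Te^{-(1-\theta)(r-t)}e^{-r}\,\mathrm dr.$$

Next, $F_x$ is nonnegative and tends to $1-\theta$ locally uniformly on $[0,T)$. Since $\delta\psi=(1-\epsilon)/\mu$, we also have $-F_\mu/\lambda\to\theta J+e^{-t}$ boundedly. Split (14) at $T$, where the tail is at most $\bar w=o(\lambda)$. This gives the bounded convergence
$$\frac{w(t)}\lambda\to\int_t^Te^{-(1-\theta)(r-t)}\big[\theta J(r)+e^{-r}\big]\mathrm dr=\int_t^T\big[1+\theta(r-t)\big]e^{-(1-\theta)(r-t)}e^{-r}\,\mathrm dr.$$
Therefore
$$v^\circ(t)=\frac1\theta+\mathbb E[E\mid E\le T-t],$$
where $E$ is exponential with rate $2-\theta$. This is strictly decreasing in $t$, so late terms of the sequence are reversals, a contradiction. ∎

For $\mu\le\mu_0$, use the linear reward with slope $\lambda_0$. For larger $\mu$, use Claim C.8 with $\lambda=C_0/(1-\mu)$. In both cases,
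$$y(1)-y(0)\le\frac{\max\{\lambda_0,C_0\}}{1-\mu}.$$
Restoring the original units proves part (b). ∎
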